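# Optimal Recourse for Dynamic Traveling Salesman Tours

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well a traveling salesman tour can be maintained when points are inserted and deleted and only a few edges may change per update. The known algorithms double a spanning tree, which loses a factor of 2. We prove that this loss is unavoidable. With $n^{o(1)}$ changes per update, no deterministic or randomized algorithm is $(2-\epsilon)$-competitive for a constant $\epsilon>0$. This holds with unlimited computing power, with insertions only, and in the Euclidean plane. In fixed dimension, ratio 2 is attained with a constant number of changes.

We also determine the price of a better ratio: for randomized algorithms and small constant $\epsilon$, ratio $2-\epsilon$ takes $n^{\Theta(\epsilon)}$ changes per update. Our algorithm runs in polynomial time. It handles insertions in any metric space. It also handles deletions in Euclidean space of fixed dimension and in any metric of polynomial aspect ratio.

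Both bounds concern parity at different length scales. The lower bound forces a tour to correct parity once at each of many scales, while the optimum corrects it only once. The algorithm splits the saving of Christofides' algorithm among the scales and collects the share of one of them.

## 1 Introduction

When a solution is already in use, changing it can cost more than computing it. This has led to the study of online algorithms with *recourse*, which may revise a bounded number of decisions after each update. For spanning trees and Steiner trees, the trade-off between quality and recourse is now well understood [IW91, MSVW16, GGK16, GK14, MBSK]. Here we determine it for the traveling salesman problem.

**Static TSP.** Given a finite set of points in a metric space, the traveling salesman problem (TSP) asks for a shortest cycle through all of them. Doubling a minimum spanning tree and shortcutting gives a 2-approximation. Christofides [Chr76] and Serdyukov [Ser78] replaced the second copy of the tree by a matching of its odd-degree vertices and obtained ratio $3/2$, which has since been slightly improved [KKO21]. In Euclidean space of fixed dimension there is a polynomial-time approximation scheme [Aro98]; see also [Mit99].

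**Dynamic TSP.** In the dynamic version, points are inserted or deleted one at a time. After every update the algorithm must present a tour of the current points. The recourse of the update is the number of edges that enter or leave the tour. The question we address is whether any of the static improvements over tree doubling survives when the recourse is small.

**Previous Work.** Imase and Waxman [IW91] introduced recourse for Steiner trees. Tours were studied by Megow, Skutella, Verschae and Wiese [MSVW16]. Under insertions, they maintain a $(1+\epsilon)$-approximate spanning tree with constant amortized recourse. They also give a robust shortcutting procedure, which turns a slowly changing tree into a slowly changing tour of at most twice its length. This yields ratio $2+\epsilon$.

Gu, Gupta and Kumar [GGK16] obtained constant-competitive trees with one swap per insertion, and Gupta and Kumar [GK14] treated deletions. Very recently, Maharjan, Bhattarai, Sharma and Kulkarni [MBSK] obtained fully dynamic $(2+\epsilon)$-competitive Steiner trees with constant worst-case recourse. These results lead to tours through doubling. For trees, inserting the center of a star shows that constant worst-case recourse cannot give a ratio below 2. That example says nothing about tours, which pass through the new point only once.

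To improve on doubling, one would try to maintain Christofides' matching. Bhore, Filtser and Tóth [BFT24] showed that minimum-weight perfect matching with recourse $r$ has competitive ratio $\Omega(\log n/(r\log r))$, already on a line. De Berg, Schmidt-Kraepelin and Ștef [BSS26] showed that its ratio is unbounded with recourse $o(\log n)$, and at least 2 with recourse $o(n)$. These arguments about parity on a line are the closest predecessors of our lower bound. They do not bound the ratio for tours, since on a line an optimal tour can be maintained with constant recourse. To our knowledge, it was open whether a ratio below 2 is possible for tours with constant worst-case recourse, even in the plane.

### 1.1 Our results

Throughout, $n$ bounds the number of points present at any time. Our main result is that tree doubling cannot be beaten.

**Theorem 1.1.** *There is a constant $C$ such that the following holds for all integers $m,r\ge1$ and $n\ge (Cm^{11}r)^m$. Every deterministic or randomized algorithm for points in the Euclidean plane has competitive ratio at least $2-12/m$ in each of these settings:*

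- *insertions only, with worst-case recourse $r$;*
- *deletions only, with worst-case recourse $r$;*
- *insertions and deletions, with amortized recourse $r$.*

*It suffices that the recourse bounds hold in expectation.*

The exponent is correct up to a constant factor.

**Theorem 1.2.** *For every integer $1\le m\le\log n$ there is a randomized polynomial-time algorithm with competitive ratio $2-\frac1{4(m+1)}$ and the following worst-case recourse:*

- *$O(m^3n^{1/m}\log n)$ for insertions and deletions in $\mathbb R^d$, with $d$ fixed;*
- *$O(m^7n^{1/m}\log^3 n)$ for insertions in any metric space;*
- *$O(m^7n^{1/m}\log n\log^2\Phi)$ for insertions and deletions in any metric space with distances in $[1,\Phi]$, where $\Phi\ge2$.*

**Corollary 1.3.** *Let $d\ge2$ be fixed.*

1. *The best competitive ratio attainable in $\mathbb R^d$ with constant worst-case recourse is exactly 2. With recourse $n^{o(1)}$ the ratio is still at least $2-o(1)$.*
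2. *There is a constant $c$ such that, for large $n$ and $\log^c n\le r\le n$, the best ratio of a randomized algorithm with worst-case recourse $r$ is*
$$2-\Theta\!\left(\frac{\log r}{\log n}\right).$$
*This holds in all three settings of Theorem 1.2, with $n\le\Phi\le n^{O(1)}$ in the third.*

Thus the plane is essentially as hard as a general metric in this model, although it admits an approximation scheme offline. Two cases are not covered. Theorem 1.1 makes no claim about amortized recourse under insertions alone, and we do not know whether Theorem 1.2 can be made deterministic.

### 1.2 Notation and preliminaries

**Notation.** An *edge* is a pair of distinct points, and $w(e)$ is their distance. For a set or multiset $U$ of edges, $w(U)$ is the total length. We call $U$ *even* if every point has even degree in it. We write $\oplus$ for symmetric difference, and logarithms are binary unless a base is shown.

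After $t$ updates, the point set is $P_t$, the algorithm's tour is $H_t$, and the optimal length is $\mathrm{OPT}_t=\mathrm{OPT}(P_t)$. A tour of two points consists of two parallel edges, and a tour of fewer points has no edges. We start from $P_0=\emptyset$, except in the deletion-only setting, where the algorithm is given $P_0$ and chooses $H_0$ freely.

**Comment on the model.** The algorithm may know $n$ and $\Phi$. It has *worst-case recourse* $r$ if $|H_t\oplus H_{t-1}|\le r$ for all $t$. It has *amortized recourse* $r$ if, for all $t$, the first $t$ updates cause at most $rt$ changes. It is *$\alpha$-competitive* if $\mathbb E\,w(H_t)\le\alpha\,\mathrm{OPT}_t$ for every fixed update sequence and every $t$. In Theorem 1.2 the recourse bounds hold for every outcome of the random choices.

We use two classical facts.

**Fact 1.4** [Chr76, Ser78]. *Every subset of $P$ of even size has a perfect matching of length at most $\mathrm{OPT}(P)/2$.*

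**Fact 1.5** [EJ73]. *In a graph with edge weights of arbitrary sign, an even edge set of maximum weight can be found in polynomial time.*

## 2 Overview

Let $T$ be a spanning tree and $Z$ an even set of edges. Taking $Z$ once and $T\setminus Z$ twice gives an even multigraph containing $T$. Its length is $2w(T)-g_T(Z)$, where
$$g_T(Z)=2w(Z\cap T)-w(Z)=w(Z\cap T)-w(Z\setminus T)$$
is the *gain* of $Z$. Our algorithm maintains an even set of large gain. It has two ingredients.

- **Base tree:** a spanning tree that changes slowly and is not much longer than an optimal tour.
- **Switching algorithm:** a way to install or remove an even set through small changes to the tour. Up to a logarithmic factor, the number of changes is governed by $|Z\setminus T|$, which may be far smaller than $|Z|$.

**Section 3: Even sets that last.** Christofides' algorithm gains at least $w(T)-\mathrm{OPT}/2$. We split this gain among $m+1$ levels. At each level, the gain survives long enough to pay for installing the corresponding even set.

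**Section 4: Worst-case recourse.** We choose a level at random, recompute its even set periodically, and switch gradually from each set to the next. Periodic recomputation is standard; see, for example, [GP13]. Deamortization by a gradual passage between consecutive solutions was developed by Solomon and Solomon [SS21] for matchings, and by Cardinal, Iacono and Koumoutsos [CIK21] for geometric independent sets. Their intermediate solutions remain good. Ours need not, so we confine each switch to a short random interval.

**Section 5: The lower bound.** We prove Theorem 1.1. This section can be read independently of the others.

**Sections 6 and 7: The ingredients.** We construct the switching algorithm and the base trees.

## 3 Dynamization

In this section we compute even sets whose gain persists under updates.

**Definition 3.1.** A *$(\gamma,\Delta)$-base tree* is a deterministic online algorithm that maintains a tree $T_t$ with vertex set $P_t$, such that $w(T_t)\le(1+\gamma)\mathrm{OPT}_t$ and each update adds at most $\Delta$ edges and removes at most $\Delta$ edges.

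Fix $m$, and put $A=60(m+1)$ and $\rho=\lceil n^{1/m}\rceil$. Suppose that we have a $(1/A,\Delta)$-base tree. Define
$$\tau_0=0,\qquad \tau_j=A\rho^{j-1}\ \ (j\ge1),\qquad h_j=2\Delta\tau_j,\qquad K_j=A^2h_{j+1}.$$
During $2\tau_j$ updates, at most $h_j$ edges enter the tree and at most $h_j$ leave it.

**Proposals.** Fix a *level* $j\in\{0,\dots,m\}$ and a time $s$. Let $Z$ range over the even edge sets on $P_s$. Let $F$ range over the sets of the form $\{f\in T_s:w(f)\le\lambda\}$, and write $\lambda(F)$ for the largest length in $F$, with $\lambda(\emptyset)=0$. Choose a pair maximizing
$$\mathrm{val}(Z,F)=2w(Z\cap F)-w(Z)-\frac{|Z\setminus F|}{K_j}\,w(F)-2h_j\lambda(F).$$
We call this $Z$ the *level-$j$ proposal made at time $s$*. The third term discourages edges outside the tree. The fourth pays in advance for changes to the tree.

**Theorem 3.2.** *A level-$j$ proposal made at time $s$ can be computed in polynomial time and has at most $K_j$ edges outside $T_s$.*

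*Moreover, fix a time $t$ and let $W=w(T_t)$. There are numbers $b_0,\dots,b_m\le W$ with $\sum_jb_j\ge W-\mathrm{OPT}_t/2$ such that every level-$j$ proposal $Z$ made at a time $s\in[t-2\tau_j,t]$ satisfies*
$$g_{T_t}(Z)\ge\max\{0,\ b_j-8W/A\}.$$

The numbers $b_j$ come from the following lemma, which holds for any spanning tree.

**Lemma 3.3.** *Let $T$ be a spanning tree of $P$, and let $0=k_0\le k_1\le\dots\le k_{m+1}$ be integers with $k_{m+1}\ge|P|$. There are edge sets $M_0,\dots,M_m$ on $P$ and $X_0,\dots,X_m\subseteq T$ such that:*

1. *the multiset union of $X_j$ and $M_j$ is even;*
2. *$|M_j|\le k_{j+1}$, and $X_j$ contains none of the $k_j$ longest edges of $T$;*
3. *$\sum_j\big(w(X_j)-w(M_j)\big)\ge w(T)-\mathrm{OPT}(P)/2$.*

*If $T$ has fewer than $k_j$ edges, "the $k_j$ longest" means all of them.*

*Proof.* Let $M$ be a shortest perfect matching of the odd-degree vertices of $T$, and set $N_{m+1}=M$. For $j=m,m-1,\dots,0$, proceed as follows. Delete the $k_j$ longest edges from $T$, and contract each remaining component to a node. This makes $N_{j+1}$ a multigraph on at most $k_j+1$ nodes. Remove cycles from it, including loops, until a forest $N_j$ remains. Let $M_j=N_{j+1}\setminus N_j$.

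We have $|N_j|\le k_j$ for all $j$. Hence $|M_j|\le k_{j+1}$, and the sets $M_j$ partition $M$.

Let $X_j$ consist of the edges of $T$ that lie on the tree paths of an odd number of pairs in $M_j$. Then $X_j$ and $M_j$ have the same odd-degree vertices, which proves (1). Also, $f\in X_j$ exactly when $M_j$ has an odd number of edges between the two sides of $T-f$. If $f$ is among the $k_j$ longest edges, each side is a union of contracted nodes. As $M_j$ is a union of edge-disjoint cycles on these nodes, $f\notin X_j$. This proves (2).

For any $f\in T$, the $T$-degrees on one side of $T-f$ have an odd sum. So $M$ has an odd number of edges between the sides, and therefore so does some $M_j$. Thus the sets $X_j$ cover $T$, and (3) follows from Fact 1.4. ∎

*Proof of Theorem 3.2.* There are at most $n$ choices of $F$. For each, the value is a constant plus a sum of weights over $Z$, so Fact 1.5 applies.

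Let $(Z,F)$ be the maximizing pair. Its value is at least $\mathrm{val}(\emptyset,\emptyset)=0$. If $F=\emptyset$, this forces $Z=\emptyset$. Otherwise, the inequality $2w(Z\cap F)-w(Z)\le w(F)$ forces $|Z\setminus F|\le K_j$.

**The gain is at least the value.** At most $h_j$ edges of $F$ are missing from $T_t$. Hence
$$g_{T_t}(Z)\ge2w(Z\cap F)-2h_j\lambda(F)-w(Z)\ge\mathrm{val}(Z,F)\ge0.$$

**The value is large.** Apply Lemma 3.3 to $T_t$ with $k_j=Ah_j$, noting that $k_{m+1}\ge\rho^m\ge n$. Set $b_j=w(X_j)-w(M_j)$. It remains to exhibit a pair $(Z',F')$ at time $s$ with value at least $b_j-8W/A$.

For $j\ge1$, every edge of $X_j$ has length at most $W/(Ah_j)$. Let $F'$ consist of the edges of $T_s$ of at most this length. For $j=0$ we have $s=t$, and we take $F'=T_t$. In both cases $S=X_j\cap T_s$ is contained in $F'$, and
$$|X_j\setminus S|\le h_j,\qquad w(X_j\setminus S)\le W/A,\qquad h_j\lambda(F')\le W/A,\qquad w(F')\le2W.\tag{1}$$
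The last inequality holds because all but $h_j$ edges of $F'$ belong to $T_t$.

Start from the multiset union of $X_j$ and $M_j$, and eliminate each point $v\notin P_s$ in turn. To do so, repeatedly replace two edges $uv,vu'$ by $uu'$, or by nothing if $u=u'$. This keeps all degrees even, increases neither the length nor the number of edges, and leaves $S$ untouched. Call the result $U$, and let $Z'$ be the set of edges of odd multiplicity in $U$. Then $Z'$ is an even set on $P_s$, and
$$2w(Z'\cap F')-w(Z')\ \ge\ 2w(S)-w(U).$$
Indeed, consider an edge $e$ of multiplicity $\mu\ge1$ in $U$. If $e\in S$, it contributes $(2-\mu)w(e)$ on the right. On the left it contributes $w(e)$ for odd $\mu$ and $0$ for even $\mu$. If $e\notin S$, it contributes $-\mu w(e)$ on the right and at least $-w(e)$ on the left.

By (1), the right side is at least $b_j-2W/A$. Furthermore,
$$|Z'\setminus F'|\le|U|-|S|\le|M_j|+h_j\le2Ah_{j+1}=2K_j/A.$$
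So the last two terms of $\mathrm{val}(Z',F')$ subtract at most $4W/A$ and $2W/A$, respectively. The value is at least $b_j-8W/A$. ∎

## 4 Deamortization

We now turn proposals into a tour with bounded worst-case recourse. We first state the switching algorithm as two lemmas, which are proved in Section 6.

**Lemma 4.1.** *Given a $(\gamma,\Delta)$-base tree, one can assign to $T=T_t$ and every edge set $Y$ with at most two odd-degree vertices an even multigraph $G(T,Y)\supseteq T$ with the following properties.*

1. *We have $w(G(T,Y))\le2w(T)+2w(Y\setminus T)$. If $Y$ is even, then $w(G(T,Y))\le2w(T)-g_T(Y)$.*
2. *The multigraphs $G(T_{t-1},Y)$ and $G(T_t,Y)$ differ in $O(\Delta\log n)$ edges.*
3. *Let $Z$ be an even set with at most $K$ edges outside $T_s$. Then $Y$ can be taken from $\emptyset$ to $Z$, or from $Z$ to $\emptyset$, through subsets of $Z$, in $O((K+\Delta u)\log n)$ moves. The moves are chosen online and may be spread arbitrarily over the times $s,\dots,s+u$. Each changes $O(1)$ edges of the current multigraph.*

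**Lemma 4.2.** *Let $G_0=\emptyset,G_1,\dots$ be even multigraphs, possibly using deleted points, such that $P_t$ lies in one component of $G_t$. One can maintain tours $H_t$ of $P_t$ with $w(H_t)\le w(G_t)$. If $G_{t-1}$ and $G_t$ differ in $k$ edges, then $|H_t\oplus H_{t-1}|=O(k+1)$.*

Both constructions take polynomial time. They yield the following transformation.

**Theorem 4.3.** *Given a $(1/A,\Delta)$-base tree, there is a randomized algorithm with competitive ratio $2-\frac1{4(m+1)}$ and worst-case recourse $O(\Delta m^3n^{1/m}\log n)$.*

*Proof.* At the start, choose a level $j\in\{0,\dots,m\}$ uniformly at random. We maintain an edge set $Y$, initially empty, and output the tour obtained from $G(T_t,Y)$ by Lemma 4.2. To *switch* from $Z$ to $Z'$, we take $Y$ from $Z$ to $\emptyset$ and then to $Z'$.

If $j=0$, then after every update we make a proposal and switch to it at once.

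If $j\ge1$, we divide the updates into *rounds* of length $\tau_j$, and each round into $A$ *slots* of length $\rho^{j-1}$. Just before each round, we make a level-$j$ proposal and choose one slot of the round uniformly at random. During that slot we switch to the new proposal, spreading the moves evenly.

**Recourse.** The moves that install or remove a proposal take place within $u=\max\{1,2\tau_j\}$ updates of its creation, and $\Delta u\le K_j$. So a switch takes
$$O(K_j\log n)=O(\Delta A^3\rho^j\log n)$$
moves. At every level, this amounts to $O(\Delta A^3\rho\log n)$ moves per update. The change of the base tree alters another $O(\Delta\log n)$ edges. Lemma 4.2 gives the claimed recourse.

**Competitive ratio.** Fix $t$, let $W=w(T_t)$, and condition on $j$. After update $t$, the set $Y$ is contained in a proposal $Z$ made at a time in $[t-2\tau_j,t]$. By Theorem 3.2, its gain is nonnegative, so
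$$w(Y\setminus T_t)\le w(Z\setminus T_t)\le w(Z\cap T_t)\le W.$$
Hence $w(H_t)\le4W$ always.

With probability at least $1-1/A$, no switch is in progress. Then $Y=Z$, and $w(H_t)\le2W-b_j+8W/A$. This bound is nonnegative, so
$$\mathbb E[w(H_t)\mid j]\le2W-b_j+12W/A.$$
Averaging over $j$ gives
$$\mathbb E\,w(H_t)\le\Big(2-\frac1{m+1}+\frac{12}A\Big)W+\frac{\mathrm{OPT}_t}{2(m+1)}.$$
The coefficient of $W$ lies between 0 and 2, and $W\le(1+1/A)\mathrm{OPT}_t$. The ratio is therefore at most
$$2-\frac1{2(m+1)}+\frac{14}A\le2-\frac1{4(m+1)}.\qquad∎$$

## 5 Necessity of polynomial recourse

In this section we prove Theorem 1.1.

**High-level description.** The instance consists of $m$ horizontal dashed lines, each at a much coarser scale than the previous one. The dashes of each line cover a random half of the unit interval. An optimal tour traverses every dash once and corrects all parities in a single pass, at a total cost of about $m/2$.

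The lines are revealed from fine to coarse. Each has so few points that, once it starts to appear, the algorithm can hardly alter its shorter edges. Its longer edges are too few to follow the dashes. Since a tour crosses every vertical line an even number of times, the crossing parity of the edges at the current scale is already decided. Where it is odd, these edges must cross once. Where it is even, they must cross twice along every dash. Either way, each scale costs about 1.

**The instance.** Let $B=100m^2$, $R=2mr$ and $Q=RB^5$. Put $a_i=Q^{i-m-1}$ for $1\le i\le m+1$. For $i\le m$, define
$$\delta_i=RBa_i,\qquad y_i=B\delta_i,\qquad \ell_i=By_i,\qquad \omega_i=B\ell_i,$$
so that $a_{i+1}=B\omega_i$.

For each $i$, cut $[0,1)$ into *windows* of length $\omega_i$. Cut each window into $B$ *blocks* of length $\ell_i$, and each block into $B^2$ *cells* of length $\delta_i$. Select every block independently with probability $1/2$. *Layer $i$* consists of the points $(x,y_i)$ for which $x$ is the left endpoint of a cell in a selected block. Let $P$ be the union of the layers.

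Even if all blocks are selected, layer $i$ has at most $1/\delta_i$ points, and layers $i,\dots,m$ together have at most $2/\delta_i$. In particular $|P|\le Q^m\le n$, if we take $C=2\cdot10^{10}$. The aspect ratio of $P$ is also at most $2/\delta_1\le n$.

**Lemma 5.1.** $\mathbb E\,\mathrm{OPT}(P)\le(m+5)/2$.

*Proof.* For every selected block $[x,x+\ell_i)$ of layer $i$, draw the polygonal path through $(x,0)$, $(x,y_i)$, $(x+\ell_i,y_i)$ and $(x+\ell_i,0)$. It has length $(1+2/B)\ell_i$ and visits the points of the block. Add the segment $[0,1]\times\{0\}$.

The resulting graph is connected, and all its odd-degree vertices lie on this segment. Pairing them from left to right costs at most 1. An Euler circuit can then be shortcut to a tour of expected length at most $2+(1+2/B)m/2\le(m+5)/2$. ∎

**Lemma 5.2.** *Let $H$ be a random tour of $P$. Suppose that for each $i$ there is a random tour $H^{(i)}$, of any planar point set, that is independent of layer $i$ and satisfies*
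$$\mathbb E\,|H\oplus H^{(i)}|\le R/\delta_i.$$
*Then $\mathbb E\,w(H)\ge m-1$.*

*Proof.* We may assume that $\mathbb E\,w(H)\le m$. An edge *covers* $x$ if its endpoints lie on opposite sides of the vertical line at $x$. We ignore the finitely many abscissae of endpoints. Every tour then has an even number of edges covering $x$.

Let $c_i(x)$ count the edges of $H$ that cover $x$ and have length in $[a_i,a_{i+1})$. These ranges are disjoint, so
$$w(H)\ge\sum_{i=1}^m\int_0^1c_i(x)\,dx.\tag{2}$$

Fix $i$. Call an edge *short* if its length is less than $a_i$, and *long* if its length is at least $a_{i+1}$. Let $\pi(x)$ count the short edges of $H^{(i)}$ that cover $x$. Let $\chi$ be the indicator function of the selected blocks of layer $i$. We first mark three sets of abscissae as *bad*.

**Short edges.** Mark every $x$ covered by a short edge of $H\oplus H^{(i)}$. The expected measure of this set is at most $a_iR/\delta_i=1/B$. Outside it, exactly $\pi(x)$ short edges of $H$ cover $x$.

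**Long edges.** The tour $H$ has at most $w(H)/a_{i+1}$ long edges. Mark every window whose interior contains the abscissa of an endpoint of one of them. These windows have total measure at most $2w(H)/B$.

In any other window $I$, the number of long edges covering $x$ is constant. Let $p_I\in\{0,1\}$ be its parity. For marked windows, put $p_I=0$.

**Uncovered cells.** Delete from $H$ all edges of length at least $y_i/2$. At most $1+2w(H)/y_i$ components remain. Layer $i$ is at distance at least $y_i/2$ from every other layer, so a component that meets it is contained in it. The edges of such a component have lengths in $[\delta_i,y_i/2)$, and are therefore counted by $c_i$.

If a point of layer $i$ is not rightmost in its component, one of these edges covers its cell. Mark the cells of the rightmost points. Their total measure is at most
$$\delta_i\big(1+2w(H)/y_i\big)\le(1+2w(H))/B.$$
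Outside these cells, $c_i(x)\ge\chi(x)$.

**Parity.** For $p\in\{0,1\}$, define
$$\varphi_p(x)=\begin{cases}1&\text{if }\pi(x)+p\text{ is odd},\\ 2\chi(x)&\text{if }\pi(x)+p\text{ is even}.\end{cases}$$
If $x\in I$ is not bad, then $c_i(x)\equiv\pi(x)+p_I\pmod2$ and $c_i(x)\ge\chi(x)$. Hence $c_i(x)\ge\varphi_{p_I}(x)$.

For a block $J$, let $\xi_J=1$ if $J$ is selected, and $\xi_J=-1$ otherwise. Let $\mu_{J,p}\in[0,\ell_i]$ be the measure of the part of $J$ where $\pi+p$ is even. Then
$$\int_I\varphi_p=\omega_i+\sum_{J\subseteq I}\xi_J\,\mu_{J,p}.$$
Condition on $H^{(i)}$. This fixes the numbers $\mu_{J,p}$, while the $B$ signs remain independent and uniform. By Cauchy–Schwarz, the sum has expected absolute value at most $\sqrt B\,\ell_i=\omega_i/\sqrt B$. The parity $p_I$ may depend on the signs, but it has only two possible values. Therefore
$$\mathbb E\int_I\varphi_{p_I}\ge\omega_i\big(1-2/\sqrt B\big).$$

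**Putting everything together.** The bad set has expected measure at most $(2+4m)/B$, and $\varphi_p\le2$. Summing over the windows gives
$$\mathbb E\int_0^1c_i(x)\,dx\ge1-\frac2{\sqrt B}-\frac{4+8m}B\ge1-\frac1m.$$
The lemma follows from (2). ∎

*Proof of Theorem 1.1.* In each setting we give a random update sequence, independent of the algorithm, to which Lemma 5.2 applies.

**Insertions only.** Insert layers $1,\dots,m$ in order. Let $H$ be the final tour, and let $H^{(i)}$ be the tour after layers $1,\dots,i-1$. This tour is independent of layer $i$. At most $2/\delta_i$ updates follow it, so $\mathbb E|H\oplus H^{(i)}|\le2r/\delta_i\le R/\delta_i$.

**Deletions only.** Start with the points of all blocks. For $i=1,\dots,m$ in order, delete the points of the unselected blocks of layer $i$. Let $H^{(i)}$ be the tour just before these deletions, and let $H$ be the final tour. The same argument applies.

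**Amortized recourse.** Define a procedure $\mathrm{Run}(i)$ as follows. It inserts a freshly sampled layer $i$. If $i<m$, it then calls $\mathrm{Run}(i+1)$ exactly $Q$ times. Finally it deletes its layer. We execute $\mathrm{Run}(1)$.

There are $Q^{i-1}=\delta_i/\delta_1$ calls to $\mathrm{Run}(i)$, each with at most $2/\delta_i$ updates of its own. The expected total recourse is thus at most $2mr/\delta_1=R/\delta_1$.

Independently choose a uniformly random call to $\mathrm{Run}(m)$, and let $H$ be the tour after its insertions. The current point set is distributed as $P$. Let $H^{(i)}$ be the tour at the start of the enclosing call to $\mathrm{Run}(i)$. It is independent of the layer sampled by that call. This call is uniform among $\delta_i/\delta_1$ calls that are disjoint in time, so its expected recourse is at most $R/\delta_i$. This bounds $\mathbb E|H\oplus H^{(i)}|$.

In all three settings, an $\alpha$-competitive algorithm satisfies
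$$m-1\le\mathbb E\,w(H)\le\alpha\,\mathbb E\,\mathrm{OPT}(P)\le\alpha(m+5)/2.$$
Hence $\alpha\ge2-12/(m+5)$. ∎

## 6 A switching algorithm for tours

In this section we prove Lemmas 4.1 and 4.2. To make switching cheap, we represent the second copy of a long tree path by a single edge between its ends.

### 6.1 Switching between even multigraphs

We use an unrooted form of the heavy paths of Sleator and Tarjan [ST83]. In a forest, each edge at a vertex $v$ leads to a component of the forest minus $v$, called its *branch*. The size of a branch is its number of vertices.

At every vertex of degree at least 2, *pair* the two edges with the largest branches, breaking ties by a fixed order. Following the pairs partitions the edges into *heavy paths*.

**Lemma 6.1.** *In a forest with at most $n$ vertices:*

1. *every path has at most $2\log n$ interior vertices at which its two edges are not paired with each other;*
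2. *adding an edge between two components, or deleting an edge, changes the pair at $O(\log n)$ vertices.*

*Proof.* (1) Walk along the path. The branch behind us grows at every step, and the branch ahead shrinks. At a vertex of the stated kind, some third branch is at least as large as one of these two. So either the branch behind at least doubles in the next step, or the branch ahead was at least halved in the previous step. Each event occurs at most $\log n$ times.

(2) It suffices to treat the addition of an edge $xy$, since deletion is its reverse. Let $S$ be the old component of $x$, rooted at $x$. At a vertex $v\ne x$ of $S$, only the branch toward $x$ grows. Let $s_v$ be its old size.

The pair at $v$ can change only if it did not contain the edge toward $x$. In that case $v$ has two child subtrees of size at least $s_v$. The subtree of $v$ then contains more than half of $S$, so all such vertices lie on one path from the root. If $v'$ is such a vertex below $v$, one of the two large child subtrees of $v$ avoids $v'$, and so $s_{v'}\ge2s_v$. There are therefore at most $1+\log n$ such vertices. The component of $y$ is symmetric. ∎

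*Proof of Lemma 4.1.* A *run* is a maximal subpath of a heavy path that has at least one edge and no edge in $Y$. Its *chord* is the edge joining its ends. Let $G(T,Y)$ be the multiset union of:

- $T$;
- the chords of all runs;
- $Y\setminus T$;
- a *closing edge* between the two odd-degree vertices of $Y$, if they exist.

The chords have the same degree parities as $T\setminus Y$. So the first three parts together have the same degree parities as $Y$, and $G(T,Y)$ is even.

**Length.** The chords have total length at most $w(T)-w(Y\cap T)$. The ends of the closing edge lie in one component of $Y$, so its length is at most $w(Y)$. This gives both bounds in (1).

**Changing the tree.** Pass from $T_{t-1}$ to $T_t$ by first deleting and then adding edges, one at a time. The intermediate graphs are forests on at most $n$ points. By Lemma 6.1, a total of $O(\Delta\log n)$ pairs are dissolved or formed. Each such event splits one run, joins two runs, or leaves the runs unchanged. Adding or deleting an unpaired edge changes $O(1)$ edges of the multigraph. This proves (2).

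**Moves.** Decompose $Z$ into closed trails. Each contains an edge outside $T_s$. List the edges of $Z$ as $z_1,z_2,\dots$, trail after trail, starting each trail with such an edge. The set $Y$ will always be a prefix of this list, so it has at most two odd-degree vertices.

Call a position $p$ a *break* unless $z_p$ and $z_{p+1}$ are paired with each other in the current tree. A *move* lengthens or shortens the prefix up to the next break or the end of the list. It thus adds or removes either one edge outside the tree or one subpath of a heavy path. This changes at most three chords, one edge of $Y\setminus T$, and the closing edge.

At time $s$, the edges outside $T_s$ separate the list into at most $K$ paths of $T_s$. By Lemma 6.1, there are at most $2K+2K\log n$ breaks. A position becomes a break later only when its pair is dissolved. Hence $O((K+\Delta u)\log n)$ positions are breaks at some time in $[s,s+u]$. A pass through the list stops at each of them at most once, which proves (3). ∎

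### 6.2 From even multigraphs to tours

The following argument extends the robust shortcutting of [MSVW16] from doubled trees to even multigraphs.

*Proof of Lemma 4.2.* Attach a loop of length zero to every point of $P_t$. Consecutive multigraphs now differ in $k'\le k+1$ edges. We maintain an Euler circuit of every component, represented by a pairing of the edge ends at each vertex. The tour $H_t$ visits the points in the order in which their loops appear. By the triangle inequality, $w(H_t)\le w(G_t)$.

To perform an update, remove and add the changed edges. This destroys at most $2k'$ pairs and leaves at most $2k'$ ends unpaired. At each vertex their number is even, so we pair them arbitrarily.

We now have a decomposition into closed trails, at most $k'$ of which contain a new pair. Every other trail is the old circuit of an entire old component. Such a trail meets another one only if a new edge ends on it, which happens for at most $2k'$ trails.

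While two trails share a vertex, merge them by exchanging partners between two pairs there. There are at most $3k'$ merges, so at most $8k'$ old pairs are destroyed in total.

Each edge of $H_{t-1}$ corresponds to the stretch of the old circuit from one loop to the next. It survives if all pairs in that stretch survive, and different stretches use different pairs. So the tour loses at most $8k'$ edges and gains at most $8k'+2$. ∎

## 7 Base trees for metric spaces

It remains to construct base trees.

**Warm-up: Euclidean space.** In $\mathbb R^d$, let $T_t$ be the minimum spanning tree, with ties broken by a fixed order on edges. Then $w(T_t)\le\mathrm{OPT}_t$. Two of its edges at a common vertex form an angle of at least $60^\circ$, so its degrees are bounded by a constant $\kappa_d$.

When a point is inserted, every new tree edge is incident to it, since an old non-tree edge is still the heaviest on some cycle. Thus at most $\kappa_d$ edges enter the tree, and no more leave it. Deletion is the reverse operation. This gives a $(0,\kappa_d)$-base tree.

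**General metrics.** Here one update can change the whole minimum spanning tree. We use improving swaps, as in [IW91, MSVW16], and analyze each length scale from the last moment at which it had no work pending. The same kind of accounting is used in [MBSK]. The trees there may retain deleted points. We need a tree on the current points only, so we also control the degrees.

**Lemma 7.1.** *For every integer $D\ge100$, there is a polynomial-time $(8/D,\Delta)$-base tree with:*

- *$\Delta=O(D^4\log^2(nD))$ for insertions in any metric space;*
- *$\Delta=O(D^4\log^2\Phi)$ for insertions and deletions with distances in $[1,\Phi]$.*

*Proof.* Put $\delta=1/D$ and $\theta=1+\delta$. Let $L=1+\lceil\log_\theta(nD)\rceil$ in the first case, and $L=1+\lceil\log_\theta\Phi\rceil$ in the second.

Every tree edge $f$ carries an integer *label* $c(f)$ with $w(f)\le\theta^{c(f)}$. Each vertex has at most $D$ edges of any one label. It is *saturated* at $k$ if it has exactly $D$ edges of label $k$. An edge $e$ is *free* at $k$ if $w(e)\le\theta^k$ and neither endpoint is saturated at $k$.

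A *swap* replaces a tree edge $f$ by an edge $e$ that reconnects the tree and is free at some $k<c(f)$. The new edge receives label $k$. We allow $e=f$.

**The algorithm.** An update has three steps.

1. Add the new point as an isolated vertex, or remove the deleted point and its edges.
2. While the forest is disconnected, choose vertices of degree at most 1 in two different components. Join them by an edge $e$ with label $\lceil\log_\theta w(e)\rceil$.
3. Perform $12D^2L^2$ swaps, stopping early if none is available. Always choose a swap that removes an edge of the largest possible label.

When deletions are allowed, all labels lie in $\{0,\dots,L-1\}$, so degrees are at most $DL$. In both settings, the first two steps therefore remove at most $DL$ edges and add at most $DL$ edges. This gives the bounds on $\Delta$.

**One scale.** Fix $t$ with $|P_t|\ge2$, and an optimal tour of $P_t$. Let $\nu(k)$ count its edges longer than $\theta^k$. Let $N(k)$ count the edges of $T_t$ with label greater than $k$. We claim that
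$$N(k)\le\theta\beta,\qquad\text{where }\ \beta=\nu(k)+4\delta N(k-1),\tag{3}$$
whenever $\theta^k\ge\delta\,\mathrm{OPT}_t/n$.

We may assume that $N(k)\ge1$. In the second setting we may also assume that $k\ge0$, since otherwise $\nu(k)=|P_t|$. In either setting, every label used up to time $t$ is then at most $k+L$. For insertions alone, this holds because all distances so far are at most $\mathrm{OPT}_t$.

Call an edge *high* if its label exceeds $k$. Consider the initial empty tree and the trees obtained after each Step 2 and each swap, up to $T_t$. Let $T'$ be the last of them that admits no swap removing a high edge. Suppose that $T'$ has $N'$ high edges and $n'$ edges of label $k$, and that $q$ updates begin after it. Swaps never increase the number of high edges, so
$$N(k)\le N'+qDL.\tag{4}$$
Every subsequent swap removes a high edge, except possibly one applied to $T'$ itself. Hence
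$$n'\le\big(N(k-1)-N(k)\big)+1+qDL\le N(k-1)+qDL.$$

At most $2\delta n'$ vertices of $T'$ are saturated at $k$. Remove these vertices from the optimal tour, along with the points absent from $T'$ and the edges longer than $\theta^k$. Each remaining tour edge is free at $k$. By the choice of $T'$, its tree path has no high edge. Thus each remaining piece of the tour lies in one component of $T'$ minus its high edges.

Every vertex of $T'$ outside these pieces is saturated or has since been deleted. Counting components gives
$$N'\le\nu(k)+q+4\delta n'\le\beta+5qL,$$
and so
$$N'+qDL\le\beta+6qDL.\tag{5}$$

Now consider the potential $\sum_f\max\{0,c(f)-k\}$. It is at most $LN'$ at $T'$, and the later executions of Step 2 add at most $qDL^2$. No other operation increases it. Each of the $q$ updates performs all its swaps on high edges, and each such swap lowers the potential by at least 1. By (5),
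$$12qD^2L^2\le L(N'+qDL)\le L\beta+6qDL^2.$$
It follows that $6qDL\le\delta\beta$. Together with (4) and (5), this proves (3).

**Summing the scales.** Let
$$\Lambda=\sum_{f\in T_t}\theta^{c(f)}=\sum_{k\in\mathbb Z}\delta\theta^kN(k),$$
so that $w(T_t)\le\Lambda$. We have
$$\sum_k\delta\theta^k\nu(k)\le\theta\,\mathrm{OPT}_t\qquad\text{and}\qquad\sum_k\delta\theta^kN(k-1)=\theta\Lambda.$$
Since $N(k)\le n$, the scales excluded from (3) contribute at most $\theta\delta\,\mathrm{OPT}_t$ to $\Lambda$. Therefore
$$\Lambda\le(\theta\delta+\theta^2)\mathrm{OPT}_t+4\delta\theta^2\Lambda.$$
For $\delta\le1/100$, this gives $\Lambda\le(1+8\delta)\mathrm{OPT}_t$. ∎

**Summary.** Theorem 1.2 follows from Theorem 4.3. In $\mathbb R^d$ we use the minimum spanning tree, and in general metrics we use Lemma 7.1 with $D=8A$.

Applying Lemma 4.2 to the doubled Euclidean minimum spanning tree gives a deterministic algorithm with ratio 2 and constant worst-case recourse. If $r=n^{o(1)}$, then Theorem 1.1 applies to every fixed $m$ once $n$ is large. This proves the first part of Corollary 1.3.

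For the second part, take $m=\lceil2\log n/\log r\rceil$ in Theorem 1.2. The recourse is $\sqrt r\,\log^{O(1)}n$, which is at most $r$ when $c$ is large enough, and the ratio is $2-\Omega(\log r/\log n)$.

Conversely, take $m=\lfloor\log n/(13\log r)\rfloor$ in Theorem 1.1. For large $n$ we have $Cm^{11}r\le r^{13}$, so the theorem gives ratio at least $2-O(\log r/\log n)$. If this value of $m$ is zero, the same bound holds because every ratio is at least 1. This completes the proof of Corollary 1.3.
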